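# The thermal Wigner function at long thermal times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical approximations to the Wigner function of the canonical ensemble rest either on a local quadratic Hamiltonian or on a trajectory in imaginary time. Their derivations are formal, and their low temperature behaviour relies on a nondegenerate minimum. Here an expansion to all orders, with pointwise error bounds, is proved for every smooth confining Hamiltonian whose derivatives of order two and higher are bounded. The minima may be arbitrarily degenerate and analyticity is not required. The expansion holds for $k_BT\ge\hbar^{4/3-\varepsilon}$, far below the scale of the zero-point energy. Its leading term is a closed formula, positive and free of caustics at every temperature.

For analytic Hamiltonians, the double phase space approximation of Ozorio de Almeida, Ingold and Brodier is thereby proved in the same range, with relative error $\hbar^4\beta^3$ at long thermal times, up to logarithms. The exponent $4/3$ cannot be improved by any non-negative phase space distribution.

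## 1. Introduction

A quantum system with $N$ degrees of freedom, in equilibrium at inverse temperature $\beta=1/k_BT$, is described by the density operator $e^{-\beta\hat H}/Z_\beta$. Let $\hat R_x$ be the unitary reflection through the phase space point $x=(p,q)$. The Weyl symbol [1]
$$
w_\beta(x)=2^N\,{\rm tr}\,e^{-\beta\hat H}\hat R_x \tag{1.1}
$$
defines the *thermal Wigner function* $W_\beta=w_\beta/[(2\pi\hbar)^NZ_\beta]$. The expansion of Wigner and Kirkwood [2] corrects its classical limit, but only while the *thermal time* $\theta=\hbar\beta$ is short.

Ozorio de Almeida, Ingold and Brodier [3] went beyond this regime by continuing the semiclassical Weyl propagator to imaginary time. Their main formula can be written as
$$
w_{\rm SC}(x)=\frac{2^N e^{-\mathcal S[\zeta]}}{\det(1+\mathcal M)^{1/2}},\qquad
\mathcal S[\zeta]=\int_0^\beta\Big[H(\zeta)+\frac{i}{2\hbar}(\zeta-x)\cdot J\dot\zeta\Big]ds . \tag{1.2}
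$$
Here $J$ is the standard symplectic matrix and $\mathcal M$ is the monodromy matrix of a complex trajectory satisfying
$$
\dot\zeta=-i\hbar J\nabla H(\zeta),\qquad \zeta(0)+\zeta(\beta)=2x . \tag{1.3}
$$
A solution with a real midpoint is equivalent to a real trajectory in double phase space. They also proposed a *local metaplectic* approximation, in which $H$ is replaced by its quadratic Taylor polynomial at $x$. Formula (1.2) has since been tested numerically [4]. Neither work bounds the error, and both treat low temperatures by appealing to a quadratic minimum.

Related harmonic approximations are widely used for Hamiltonians of the form $p^2/2+V(q)$ [5, 6]. Negative curvature makes them singular at low temperature, which calls for special prescriptions. Recent versions include [7], with a first order error estimate, and [8]. Rigorous heat kernel expansions for such Hamiltonians are known at bounded $\beta$ [9] and at fixed thermal time [10]. For degenerate minima, the inequalities of Melin and Hörmander [11] bound the lowest eigenvalue through the zero-point energy. Deleporte [12] proved, for Toeplitz operators, that this energy selects where the low-lying states concentrate. To my knowledge, no earlier result gives the thermal Wigner function of a general Hamiltonian when $\theta\to\infty$.

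That is the regime reached here, for $\theta$ up to $\hbar^{-1/3+\varepsilon}$. The key step is to expand $H$ about a displaced point, the proximal point of Moreau [13]. The proof controls third derivatives by second derivatives and positivity, an idea familiar from Fefferman and Phong [14]. It propagates Gaussians with Duhamel's formula, as do Hernández, Ranard and Riedel [15], who meet the exponent $4/3$ in the different problem of decoherence.

Section 2 states the results. Section 3 treats quadratic Hamiltonians, and section 4 describes $H$ in the thermally populated region. Sections 5 and 6 prove the expansion, and section 7 derives (1.2) from it. Section 8 deals with averages and with the optimality of the temperature range.

## 2. Overview of the approximation and its parameters

The Hamiltonian is the Weyl quantization of a smooth real function with $\min H=0$. It is assumed that all derivatives of order two and higher are bounded, and that $H(x)\ge c|x|^a-C$ for some $a,c>0$. The unit of time is chosen so that $\|H''\|\le1$. Such an operator is essentially self-adjoint and bounded below, with a discrete spectrum starting at some $E_0$. Nothing is assumed about the set of minima or about the classical motion.

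Define
$$
\ell^2=\hbar(1+\theta),\qquad \kappa=\frac1{\beta\ell^2},\qquad
\delta=\ell^2(1+\beta)^{1/2},\qquad \tilde\delta=\delta\,\log^{3/2}(1/\hbar). \tag{2.1}
$$
The expansion parameter $\delta$ is of order $\hbar$ at fixed temperature, and of order $\hbar^2\beta^{3/2}$ for $\theta\ge1$. The *proximal centre* of $x$ is any point
$$
Y(x)\in\operatorname*{argmin}_Y\Big[H(Y)+\frac\kappa2|x-Y|^2\Big]. \tag{2.2}
$$

For any point $Y$, write $y=x-Y$, $g=\nabla H(Y)$, $Q=H''(Y)$, and
$$
K(y)=H(Y)+g\cdot y+\tfrac12\,y\cdot Qy .
$$
At a proximal centre, $g=\kappa y$ and $Q\ge-\kappa$. The Weyl symbol of $e^{-t\hat K}$ is the Gaussian [16]
$$
\phi_t(y)=\frac{\exp\!\big\{-t\big[H(Y)+\frac12y\cdot Q\mathcal Ty+g\cdot\mathcal Ty+\frac12g\cdot(\mathcal T-1)Q^{-1}g\big]\big\}}{(\det\cosh F)^{1/2}}, \tag{2.3}
$$
where $F=\frac{i\hbar t}2JQ$ and $\mathcal T=\tanh F/F$. The combination $(\mathcal T-1)Q^{-1}$ is regular at singular $Q$. For indefinite $Q$, formula (2.3) is taken as the definition of $\phi_t$.

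The corrections involve the trajectory of $K$ centred on $y$ and the antiperiodic Green function. With $h_s(f)=e^{(1-2s/t)f}/\cosh f$ and $0<s<t$, these are
$$
\bar y(s)=h_s(F)y-(G*g)(s),\qquad G(s)=\tfrac{i\hbar}2h_s(F)J=-G(s-t). \tag{2.4}
$$
Convolutions run over $[0,t]$. One has $G(-s)=G(s)^{\rm T}$, and $G(0)$ denotes the mean of the two one-sided limits. Let $\mathbb E$ be the Wick average with mean $\bar y(s)$ and covariance $G(s-s')$. For a polynomial $V$, set $P_0=1$ and
$$
P_n=\frac{(-1)^n}{n!}\int_{[0,t]^n}\mathbb E\big[V(y(s_1))\cdots V(y(s_n))\big]\,ds_1\cdots ds_n . \tag{2.5}
$$
The approximation of order $k$ is
$$
w^{(k)}(x)=\phi_\beta\sum_{n=0}^{k-1}P_n,\qquad Y=Y(x),\quad t=\beta, \tag{2.6}
$$
where $V$ consists of the Taylor terms of $H$ at $Y$ of degrees $3,\dots,2k-1$. In particular, $w^{(1)}$ is just (2.3) at the proximal centre. It is exact for quadratic Hamiltonians. Lemma 1 below shows that it is finite and positive for all $x$ and $\beta$.

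**Theorem 1.** *Fix $\beta_0>0$, $0<\varepsilon\le1/3$ and integers $k,n\ge1$. There is a constant $C$ such that, for small $\hbar$, all $\beta_0\le\beta\le\hbar^{-4/3+\varepsilon}$ and all $x$,*
$$
\big|w_\beta(x)-w^{(k)}(x)\big|\le C\,\tilde\delta^{\,k}\,w^{(1)}(x)+C\,\hbar^nZ_\beta\,(1+|x|)^{-n}. \tag{2.7}
$$

**Theorem 2.** *Suppose also that $H$ is holomorphic in a strip about real phase space, with bounded second derivatives there. Fix $n$. In the same range of $\beta$, wherever $w_\beta(x)\ge\hbar^nZ_\beta$, there is a solution of (1.3) with a real midpoint for which*
$$
w_\beta(x)=w_{\rm SC}(x)\,\big[1+O(\tilde\delta^{\,2})\big]. \tag{2.8}
$$
*It is the only solution close to $Y(x)+\bar y(s)$, in the sense specified in section 7.*

The constants depend on $H$ only through the bounds assumed above, so the estimates are uniform through bifurcations. In the stated range,
$$
\delta\le3\hbar^{3\varepsilon/2},\qquad \ell^2\le\delta,\qquad \beta\ell^4\le\delta^2,\qquad \theta^2\le\beta\ell^2,\qquad \hbar^2\beta\le\ell^2 . \tag{2.9}
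$$
Sections 3 to 5 hold for all $0<\beta\le\hbar^{-4/3+\varepsilon}$, without the lower bound $\beta_0$.

## 3. Local quadratic Hamiltonians in imaginary time

For $Q>0$, the product $\phi_tP_n$ is the Weyl symbol of the $n$th term in Dyson's series for $e^{-t(\hat K+\hat V)}$. This is Wick's theorem. The Heisenberg equation is linear, so insertions of exponentials of $\hat y$ give a Gaussian generating function. Its mean and covariance obey the classical equation of motion, and the covariance jumps by the commutator $i\hbar J$. The boundary conditions hold because $\hat y\hat A+\hat A\hat y$ has the symbol $2yA(y)$. These properties determine (2.4).

Denoting the Moyal product by $\star$, it follows that
$$
(\partial_t+K\star)(\phi_tP_n)=-V\star(\phi_tP_{n-1}),\qquad P_{-1}=0. \tag{3.1}
$$
For a variation $(g',Q')$ of $(g,Q)$, first order perturbation theory gives
$$
(\log\phi_t)'=-\int_0^t\Big[g'\cdot\bar y+\tfrac12\bar y\cdot Q'\bar y+\tfrac12{\rm tr}\,Q'G(0)\Big]ds . \tag{3.2}
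$$
Left multiplication by a polynomial is a differential operator, through $y\star=y+\frac{i\hbar}2J\partial_y$. Both identities are therefore analytic in $Q$, and they persist wherever $\cosh F$ is invertible.

Split the Hessian into positive and negative parts, $Q=B^2-Q_-$ with $B\ge0$. The Hermitian matrix $iBJB$ has eigenvalues $\pm\omega_j$. The *zero-point corrected energy* is
$$
U(Y)=H(Y)+\frac\hbar2\sum_j\omega_j=H(Y)+\frac\hbar4{\rm tr}\,|BJB| . \tag{3.3}
$$
Its minimum $E_*$ is at most $N\hbar/2$. Paths $u$ and forces $j$ on $[0,t]$ are measured by
$$
\|u\|_{\rm p}=\max\big(\ell^{-1}\sup|u|,\ \|Bu\|_{L^2}\big),\qquad
\|j\|_{\rm f}=\inf_{j=j_0+Bj_1}\big(\ell\|j_0\|_{L^1}+\|j_1\|_{L^2}\big),
$$
so that $|\int j\cdot u\,ds|\le\|j\|_{\rm f}\|u\|_{\rm p}$. Finally, put
$$
\Phi=\tfrac{i\hbar t}2BJB,\qquad z^2=t\,\big|(\tanh\Phi/\Phi)^{1/2}By\big|^2\le\beta|y|^2 .
$$
For $g=0$, $Q=B^2$ and real $y$, the exponent in (2.3) is $-tH(Y)-z^2/2$.

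**Lemma 1.** *Let $Q\ge-\kappa$ and $0<t\le\beta$. Then $\det\cosh F>0$, and $(\det\cosh F)^{-1/2}$ lies between two constant multiples of $e^{-t(U-H)(Y)}$. Moreover,*
$$
\|G(s)\|\le\ell^2,\qquad \|BG(s)\|\le2\hbar,\qquad \int_0^t\|BG(s)B\|\,ds\le C, \tag{3.4}
$$
*and $\|G*j\|_{\rm p}\le C\|j\|_{\rm f}$. If $y_0(s)$ is the trajectory for $g=0$ and Hessian $B^2$, then also for complex $y$*
$$
\bar y=y_0-G*(g-Q_-y_0),\qquad \|By_0\|_{L^2}=z,\qquad \|y_0\|_{\rm p}\le C(|y|/\ell+z). \tag{3.5}
$$

*Proof.* Suppose first that $Q_-=0$, and call the Green function $G_+$. With $k_s(f)=(h_s(f)-1)/f$,
$$
Bh_s(F)=h_s(\Phi)B,\qquad h_s(F)=1+\tfrac{i\hbar t}2JB\,k_s(\Phi)B .
$$
For real $f$ one has $0<h_s\le2$ and $|h_s'|\le2$, so $|k_s|\le\min(2,1/|f|)$. Since $\Phi$ is Hermitian, $\|G_+\|\le\ell^2/2$ and $\|BG_+\|\le\hbar$. Also $BG_+B=\Phi h_s(\Phi)/t$.

Both $h_s$ and $h_s^2$ have the time average $\tanh f/f$. This gives $\int\|BG_+B\|\,ds\le2N$ and $\|By_0\|_{L^2}=z$. From $k_s^2\le C\tanh f/f$ follows $|y_0-y|\le C\hbar t^{1/2}z\le C\ell z$. The amplitude is $\prod_j{\rm sech}(\hbar t\omega_j/2)$, which obeys the stated bounds.

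Now switch on $Q_-$ linearly. The map $u\mapsto G_+*Q_-u$ has norm at most $\beta\kappa\ell^2/2=1/2$ in the supremum norm. There is thus no nonzero antiperiodic solution of the homogeneous equation. So the real number $\det\cosh F$ never vanishes, and it stays positive.

The equation $G=G_++G_+*Q_-G$ gives the first two bounds in (3.4). It changes $BGB$ by at most $2\hbar^2\beta\kappa\le2/\beta$, which gives the third. By (3.2), the logarithm of the amplitude changes by at most $N\beta\kappa\ell^2=N$. The bound on $G*j$ follows from (3.4), Young's inequality and $\hbar\beta^{1/2}\le\ell$. Subtracting the equations of motion of $\bar y$ and $y_0$ gives the first formula in (3.5). ∎

The thermal relevance of a point is measured by
$$
\Delta(x,Y)=\beta\,[U(Y)-E_*]+\frac{|x-Y|^2}{2\ell^2},\qquad D(x)=\min_Y\Delta(x,Y). \tag{3.6}
$$
The next bound is proved in the appendix.

**Lemma 2.** *If $Y=Y(X)$, then for all real $x$*
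$$
\phi_\beta(x-Y)\le C\exp\Big[-\beta E_*-\Delta(X,Y)+\frac{3|x-X|^2}{4\ell^2}\Big]. \tag{3.7}
$$

## 4. Valleys and the zero-point energy

For $\theta\gg1$ the ensemble gathers near the minima of $U$, which need not be near those of $H$. It must be shown that $H$ nevertheless looks like the floor of a valley there. Call $Y$ *$\mu$-stable* if
$$
H(Y+y)\ge H(Y)-\mu^4-|y|^4\qquad\text{for all } y .
$$
Use an orthonormal eigenbasis $e_i$ of $Q$, and let $b_i$ be the eigenvalues of $B$. Let $V_3(y)$ be the cubic Taylor term of $H$ at $Y$.

**Lemma 3.** *At a $\mu$-stable point with $\mu>0$,*
$$
\|Q_-\|\le C\mu^2,\qquad |g_i|\le C\mu^2(b_i+\mu),\qquad |\partial_i\partial_j\partial_kH|\le C(b_i+b_j+b_k+\mu). \tag{4.1}
$$
*If $\nu\ge\max(\mu,|y|)$ and $H(Y+y)\le H(Y)+\nu^4$, then $\|B(Y+y)-B(Y)\|\le C\nu$. In particular, the zero-point energies at $Y$ and $Y+y$ differ by at most $C\hbar\nu$.*

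*Proof.* Stability at $\pm y$ and Taylor's formula give
$$
|g\cdot y+V_3(y)|\le\tfrac12y\cdot Qy+C(\mu^4+|y|^4).
$$
Taking $|y|=\mu$ bounds $Q_-$. Comparing $y$ with $2y$ separates the two odd terms:
$$
|g\cdot y|+|V_3(y)|\le C(|By|^2+\mu^4+|y|^4).
$$
The choice $y=\mu^2e_i/(b_i+\mu)$ bounds $g_i$. On the span of $e_i,e_j,e_k$, take $|y|=r=b_i+b_j+b_k+\mu$. Then $|V_3(y)|\le Cr|y|^3$, and polarization completes (4.1).

For the second assertion, (4.1) and the hypothesis give $|By|^2\le C\nu^2|By|+C\nu^4$. Hence $|By|\le C\nu^2$, and Taylor's formula yields
$$
\big(H''(Y+y)-B^2\big)_{jk}=(b_j+b_k+\nu)E_{jk}
$$
with $E$ symmetric and $\|E\|\le C\nu$. Thus $H''(Y+y)=(B+E)^2+O(\nu^2)$. The same then holds for its positive part, $B(Y+y)^2$.

The matrix square root is Hölder continuous with exponent $1/2$, and the absolute value of symmetric matrices is Lipschitz in the Hilbert–Schmidt norm [17]. Therefore $B(Y+y)=|B+E|+O(\nu)=B+O(\nu)$. ∎

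Fix a large number $M$ and put
$$
L=M\log(1/\hbar),\qquad \mu^4=5L/\beta,\qquad \eta=\beta\mu^2\ell^2\le\delta\sqrt{5L}. \tag{4.2}
$$
Call $Y$ *admissible* if $\beta[U(Y)-E_*]\le2L$.

**Lemma 4.** *For small $\hbar$, every admissible point is $\mu$-stable. If $D(x)\le L$, then $\Delta(x,Y(x))\le2L$. In that case $Y(x)$ is admissible and $|x-Y(x)|\le2\ell\sqrt L$.*

*Proof.* Let $\mu_0^4$ be the maximum of $H(Y)-H(Y+y)-|y|^4$, attained at $y$, and suppose that $\mu_0>0$. Then $Y$ is $\mu_0$-stable. Apply Lemma 3 with $\nu^4=\mu_0^4+|y|^4=H(Y)-H(Y+y)$:
$$
E_*\le U(Y+y)\le U(Y)-\nu^4+C\hbar\nu\le U(Y)-\tfrac12\nu^4+C\hbar^{4/3}.
$$
So $\mu_0^4\le4L/\beta+C\hbar^{4/3}\le\mu^4$.

Next, let $Y_0$ attain $D(x)\le L$, so that $Y_0$ is $\mu$-stable. Write $Y=Y(x)$ and $\Delta=\Delta(x,Y)$. By (2.2), $H(Y)\le H(Y_0)+L/\beta$, so Lemma 3 applies at $Y_0$ with $\nu=\mu+|Y-Y_0|$. Adding the zero-point energies to the minimality condition (2.2) gives
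$$
\Delta\le L+C\theta\nu\le L+C\eta^{1/2}+C\delta\big(\sqrt L+\sqrt\Delta\big).
$$
Here $\theta\mu\le\eta^{1/2}$ and $\theta\ell\le\delta$ were used. Hence $\Delta\le2L$. ∎

## 5. Anharmonic corrections

In this section $Y$ is a fixed admissible point, $0<t\le\beta$, and
$$
m=\sqrt L+|y|/\ell+z .
$$
By (4.1), $\|Q_-\|\le C\eta\kappa$, so Lemma 1 applies. Also $g=g_0+Bg_1$ with $|g_0|\le C\mu^3$ and $|g_1|\le C\mu^2$. Thus $\ell\|g_0\|_{L^1}\le C\sqrt{L\eta}$ and $\|g_1\|_{L^2}\le C\sqrt L$, and (3.5) gives
$$
\|\bar y-y_0\|_{\rm p}\le C(\sqrt L+\eta m),\qquad \|\bar y\|_{\rm p}\le Cm . \tag{5.1}
$$

**Lemma 5.** *The part of $P_n$ with vertices of degrees $j_1,\dots,j_n$ is bounded by $C\prod_iv_{j_i}$, where $v_3=\delta m^3$ and $v_j=(\delta m^2)^{j/2}$ for $j\ge4$.*

*Proof.* By (4.1), $V_3$ is a combination, with bounded coefficients, of the monomials $(By)_iy_jy_k$ and $\mu y_iy_jy_k$. Call a factor $(By)_i$ a *stiff leg*, and call the other factors *plain*. No vertex has more than one stiff leg.

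Consider any Wick pairing. By (3.4) and (5.1), each plain leg may be charged $\ell$ if paired and $C\ell m$ if unpaired, uniformly in time. A vertex without a stiff leg gives a factor $\beta$ on integration over its time. For stiff legs there are three cases:

- An unpaired one gives $\int|B\bar y|\,ds\le C\beta^{1/2}m$.
- One paired with a plain leg gives $2\hbar\beta\le2\beta^{1/2}\ell$, and the factor $\ell$ is already charged to the plain leg.
- Two paired together give $\iint\|BGB\|\le C\beta$, that is, $C\beta^{1/2}$ each.

Each time variable occurs in only one of these integrals, so the bounds multiply. A cubic vertex costs at most $C(\beta^{1/2}\ell^2+\beta\mu\ell^3)m^3\le C\delta m^3$. A vertex of degree $j\ge4$ costs $C\beta\ell^jm^j\le C\delta^{j/2}m^j$, by (2.9). ∎

No gap or non-resonance condition on the frequencies $\omega_j$ has entered this estimate.

Fix a large integer $n_0\ge\max(3,2k)$, and let $V$ now contain the Taylor terms of degrees $3,\dots,n_0$. Put
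$$
a_t=\phi_t\sum_{n=0}^{n_0}P_n,\qquad R=\ell\,\hbar^{-\varepsilon/2n_0}\le\hbar^{1/3},\qquad \lambda=\hbar/\ell\le\min(\hbar^{1/2},\beta^{-1/2}).
$$
Consider complex $y$ with $|y|\le3R$ and $|{\rm Im}\,y|\le\lambda$. For $g=0$ and $Q=B^2$, the Gaussian has modulus at most $Ce^{-tU(Y)-z^2/2}$, because $\beta|{\rm Im}\,y|^2\le1$.

Switch on $g$ and $Q_-$ linearly in (3.2). By (3.5) and (5.1), the $g$ term is $O(\sqrt L\,z+L+\eta m^2)$ and the other terms are $O(\eta m^2)$. Since $\eta R^2/\ell^2\le1$,
$$
|\phi_t|\le\exp\big[-tU(Y)-z^2/4+CL\big]. \tag{5.2}
$$
As $\delta(R/\ell)^{n_0}\le3\hbar^\varepsilon$, Lemma 5 then gives
$$
|\phi_tP_n|\le C\hbar^{n\varepsilon-C_0}e^{-tU(Y)}, \tag{5.3}
$$
where $C_0$ depends on $M$ but not on $n_0$. By Cauchy's estimates, each derivative at a real point with $|y|\le2R$ costs a factor $C/\lambda$. At such points $a_t$ is real. Separating the cases $z\le R/\ell$ and $z>R/\ell$ shows that
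$$
|a_\beta-\phi_\beta|\le\tfrac12\phi_\beta+O(\hbar^\infty)\,e^{-\beta U(Y)} . \tag{5.4}
$$

These symbols are compared with the exact operator by means of the coherent states $|X\rangle$. Suppose that $|\partial^\alpha b|\le C_\alpha b_0\lambda^{-|\alpha|}$, and let $\bar X=(X+X')/2$. For every $n$,
$$
\begin{aligned}
|\langle X'|\hat b|X\rangle|&=\Big|\int\frac{dx}{(\pi\hbar)^N}\,b(x)\,e^{-|x-\bar X|^2/\hbar-ix\cdot J(X'-X)/\hbar}\Big|\\
&\le C_nb_0\Big(1+\frac{|X'-X|}\ell\Big)^{-n}\Big(1+\frac{{\rm dist}(\bar X,{\rm supp}\,b)}\ell\Big)^{-n},
\end{aligned} \tag{5.5}
$$
by integration by parts. Inserting the coherent state resolution of the identity gives
$$
\|\hat b|X\rangle\|\le C_nb_0\hbar^{-N}\big(1+{\rm dist}(X,{\rm supp}\,b)/\ell\big)^{-n}. \tag{5.6}
$$

Let $\chi(y)\ge0$ be a smooth cutoff at the scale $R$, equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge2R$. Let $\hat A_t$ be the operator with symbol $\chi a_t$, and put $\bar E=\min(E_0,E_*)$.

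**Lemma 6.** *If $n_0$ is large enough, depending on $M$ and $\varepsilon$, then for $|X-Y|\le3R/4$*
$$
\big\|(e^{-\beta\hat H}-\hat A_\beta)|X\rangle\big\|\le C\hbar^Me^{-\beta\bar E}. \tag{5.7}
$$

*Proof.* Write $H=K+V+H_{\rm r}$. By (3.1),
$$
(\partial_t+H\star)(\chi a_t)=\chi\,V\star(\phi_tP_{n_0})+[(K+V)\star,\chi]\,a_t+H_{\rm r}\star(\chi a_t).
$$
Apply the three corresponding operators to $|X\rangle$.

In the first term, each factor $y+\frac{i\hbar}2J\partial_y$ costs $C(R+\ell)\le C$. By (5.3) and (5.6), the result has norm $O(\hbar^{n_0\varepsilon-C_0-N})e^{-tU(Y)}$.

The second symbol is supported in $|y|\ge R$, at a distance at least $R/4$ from $X$. By (5.6), it contributes $O(\hbar^\infty)(1+|g|)e^{-tU(Y)}$. By (4.1), $\beta|g|\le C\hbar^{-2}$.

For the third term, $|\partial^\alpha H_{\rm r}|\le C_\alpha|y|^{\max(n_0+1-|\alpha|,0)}$. Translate to $X'$ and rescale by $\hbar^{1/2}$. The continuity of Weyl operators on Schwartz space [18] then gives
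$$
\|\hat H_{\rm r}|X'\rangle\|\le C(|X'-Y|+\hbar^{1/2})^{n_0+1}.
$$
Expanding $\hat A_t|X\rangle$ in coherent states and using (5.5) bounds this term by $CR^{n_0+1}\hbar^{-C_0-N}e^{-tU(Y)}$.

Finally, $a_0=1$, so $(1-\hat A_0)|X\rangle=O(\hbar^\infty)$ by (5.6). Now use Duhamel's formula, with $\|e^{-(\beta-t)\hat H}\|\le e^{-(\beta-t)\bar E}$ and $U(Y)\ge\bar E$. Since $R\le\hbar^{1/3}$ and $C_0$ is independent of $n_0$, a large $n_0$ yields (5.7). ∎

## 6. From coherent states to the Wigner function

From here on $\beta\ge\beta_0$. Call a quantity *negligible* if it is $O(\hbar^{cM-C'}e^{-\beta\bar E})$, with $c>0$ and $C'$ independent of $M$.

The first task is to discard the unpopulated region:
$$
D(X)\ge L\quad\Longrightarrow\quad\|e^{-\beta\hat H}|X\rangle\|\le C\hbar^{M/2}e^{-\beta\bar E}. \tag{6.1}
$$
As a function of $\beta$, the quantity $D(X)$ is continuous and tends to zero with $\beta$. So it equals $L$ at some $\beta'\le\beta$. At this higher temperature, Lemmas 4 and 6 apply with $Y=Y(X)$. Insert (5.4) and (3.7) in the diagonal integral (5.5). Since $\ell^2\ge\hbar$, this gives
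$$
\|e^{-\beta'\hat H/2}|X\rangle\|^2=\langle X|e^{-\beta'\hat H}|X\rangle\le C(e^{-L}+\hbar^M)\,e^{-\beta'\bar E}.
$$
Propagation over the remaining interval $\beta-\beta'/2$ proves (6.1).

Distant points also obey, for every $n$,
$$
\|e^{-\beta\hat H}|X\rangle\|\le C_n(1+|X|)^{-n}e^{-\beta\bar E}. \tag{6.2}
$$
Indeed, $|\nabla H|^2\le2H$, so the rescaling used in Lemma 6 gives $\|(\hat H-H(X))^n|X\rangle\|\le C_n(1+H(X))^{n/2}$. The spectral weight of $|X\rangle$ below $H(X)/2$ thus decreases faster than any power of $|X|$. The rest is damped by $e^{-\beta H(X)/2}$.

The definition (1.1) can be written as
$$
w_\beta(x)=\int\frac{dX}{(\pi\hbar)^N}\,\langle X|\hat R_xe^{-\beta\hat H}|X\rangle, \tag{6.3}
$$
and $\hat R_x|X\rangle$ equals $|2x-X\rangle$ up to a phase. For $|X-x|\ge R/4$ the integrand is negligible. This follows from (6.1) if $D(X)\ge L$, and otherwise from Lemmas 4 and 6 with (5.5). Taking the geometric mean with (6.2) shows that its integral over this region is negligible too.

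The analogue of (6.3) for $\hat A_\beta$ localizes in the same way, by (5.5). Hence Lemma 6 gives
$$
w_\beta(x)=a_\beta(x-Y)+\text{negligible},\qquad\text{for } Y \text{ admissible and } |x-Y|\le R/2. \tag{6.4}
$$

Two cases must now be distinguished.

*The case $D(x)\le L$.* By Lemma 4, (6.4) holds with $Y=Y(x)$. If $z^2$ exceeds a sufficiently large multiple of $L$, then (5.2) and Lemma 5 make both $a_\beta$ and $w^{(k)}$ negligible. Otherwise $m\le C\sqrt L$. Every term of $a_\beta-w^{(k)}$ has at least $k$ vertices, or a vertex of degree at least $2k$. Lemma 5 bounds it by $C\tilde\delta^{\,k}\phi_\beta$.

*The case $D(x)>L$.* At a proximal centre, $g=\kappa y$. Lemma 1 then bounds the polynomials in (2.6) by fixed powers of $1/\hbar$ and $1+|y|/\ell$. So Lemma 2 gives, for every $x$,
$$
|w^{(k)}(x)|\le C\hbar^{-C'}e^{-\beta E_*-D(x)/2}, \tag{6.5}
$$
which is negligible in the present case. If $D\ge L$ throughout the ball of radius $R/4$ about $x$, then $w_\beta(x)$ is negligible by (6.1) and (6.3).

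Otherwise, Lemma 4 provides an admissible $Y$ within $R/2$ of $x$. By (6.1) and Lemma 6, $\langle x|\hat A_\beta|x\rangle$ is negligible. For real $|e|\le\lambda$, formula (3.2) with $g=0$ gives $\beta\,e\cdot Q\mathcal Te\le C$. Therefore
$$
\phi_\beta(y+e)+\phi_\beta(y-e)\ge c\,\phi_\beta(y).
$$
With (5.4) and the diagonal integral (5.5), this yields
$$
\langle x|\hat A_\beta|x\rangle\ge c\hbar^N\phi_\beta(x-Y)-\text{negligible}.
$$
So $\phi_\beta(x-Y)$ is negligible. By (5.4) and (6.4), so is $w_\beta(x)$.

This proves (2.7) with a negligible remainder in place of its last term. Now $D(x)$ grows at least as a positive power of $|x|$, uniformly in $\hbar$ and $\beta\ge\beta_0$. By (6.2), (6.3) and (6.5), both $w_\beta$ and $w^{(k)}$ are $O(\hbar^{-C'}(1+|x|)^{-n})e^{-\beta\bar E}$ for every $n$. A geometric mean supplies the decay in $x$.

It remains to show that $Z_\beta\ge c\,e^{-\beta\bar E}$. This is obvious if $\bar E=E_0$. If $\bar E=E_*$, take $x=Y$ at a minimum of $U$. With $Q_-$ omitted, (2.3) gives $\phi_\beta(0)\ge e^{-\beta E_*}$, since the term quadratic in $g$ is then non-negative in the exponent. Restoring $Q_-$ changes the logarithm by $O(\eta L)$. By (5.4) and (6.4), $w_\beta(Y)\ge c\,e^{-\beta E_*}$, whereas $|w_\beta|\le2^NZ_\beta$ by (1.1).

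Choosing $M$ large completes the proof of Theorem 1. ∎

## 7. Complex trajectories and double phase space

Assume now the hypotheses of Theorem 2, and take $M$ large compared with $n$. Section 6 shows that $w_\beta(x)\ge\hbar^nZ_\beta$ forces $D(x)\le L$ and $m\le C\sqrt L$, with $Y=Y(x)$. At such points, $w_\beta=w^{(2)}[1+O(\tilde\delta^{\,2})]$.

Let $V=H-K$ be the entire anharmonic remainder, and write $\zeta=Y+\bar y+u$. The boundary problem (1.3) becomes
$$
u=-G*\nabla V(\bar y+u). \tag{7.1}
$$
Consider the ball $\|u\|_{\rm p}\le1$, on which $\zeta$ stays within the strip. By (4.1), the leading part of $\nabla V(y)$ has the form $B\,O(|y|^2)+O(|y||By|+\mu|y|^2)$. The counting of Lemma 5 therefore gives
$$
\|\nabla V(\bar y+u)\|_{\rm f}\le C\delta m^2,\qquad \|V''(\bar y+u)\,v\|_{\rm f}\le C\delta m\|v\|_{\rm p}. \tag{7.2}
$$
By Lemma 1, (7.1) is a contraction of this ball. It has a unique solution there, with $\|u\|_{\rm p}\le C\delta m^2$.

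The problem and the ball are invariant under $\zeta(s)\mapsto\zeta(\beta-s)^*$. By uniqueness, $\zeta(\beta/2)$ is real, so $\zeta$ is one of the double phase space trajectories of [3].

For the quadratic Hamiltonian $K$, formula (1.2) is exact [16] and equals $\phi_\beta$. Its action $\mathcal S_K$ is stationary at $Y+\bar y$. Using the equation of motion for $u$, and then (7.2),
$$
\begin{aligned}
\mathcal S[\zeta]-\mathcal S_K[Y+\bar y]&=\int_0^\beta\Big[V(\bar y+u)-\tfrac12u\cdot\nabla V(\bar y+u)\Big]ds\\
&=\int_0^\beta V_3(\bar y)\,ds+O(\delta^2m^4).
\end{aligned}
$$

For the amplitude, let $\mathcal M_\sigma$ and $G_\sigma$ belong to the time dependent Hessian $Q+\sigma V''$, with $V''$ evaluated on $\bar y+u$. Jacobi's formula for the derivative of a determinant gives
$$
\frac d{d\sigma}\log\det(1+\mathcal M_\sigma)=\int_0^\beta{\rm tr}\,V''\,G_\sigma(s,s)\,ds,\qquad G_\sigma=G-\sigma\,G*V''G_\sigma .
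$$
The second equation may be iterated, by (7.2). This produces closed rings of $r$ vertices, each with at most one stiff leg. The counting of Lemma 5 bounds such a ring by $(C\delta m)^r$. The rings with $r\ge2$ therefore add up to $O(\delta^2m^2)$. Replacing $V''(\bar y+u)$ by $V_3''(\bar y)$ in the first ring costs the same amount. Altogether,
$$
\log\frac{w_{\rm SC}}{\phi_\beta}=-\int_0^\beta\Big[V_3(\bar y)+\tfrac12{\rm tr}\,V_3''(\bar y)G(0)\Big]ds+O(\delta^2m^4).
$$
The integral term is the correction $P_1$ of $w^{(2)}$, which is $O(\delta m^3)$. Hence $w_{\rm SC}=w^{(2)}[1+O(\delta^2m^6)]$, which proves Theorem 2. ∎

## 8. Traces, averages and the lowest temperature

Integration of (2.7) gives the partition function:
$$
Z_\beta=\big[1+O(\tilde\delta^{\,k})\big]\int\frac{dx}{(2\pi\hbar)^N}\,w^{(k)}(x). \tag{8.1}
$$
Let $\langle O\rangle_k$ be the normalized average of a Weyl symbol $O$ with the weight $w^{(k)}$. If $O$ and its derivatives grow at most polynomially, integration of (2.7) against $O-\langle O\rangle_k$ gives
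$$
\big|\langle\hat O\rangle_\beta-\langle O\rangle_k\big|\le C\,\tilde\delta^{\,k}\,\big\langle\,|O-\langle O\rangle_k|\,\big\rangle_1+O(\hbar^\infty). \tag{8.2}
$$
The error is thus small compared with the thermal spread of the symbol. Furthermore, (2.7) with $k=1$ shows that the negative part of $W_\beta$ has integral $O(\hbar^\infty)$ throughout the range.

The search for $Y(x)$ can be removed by a change of variable, much as the trajectory search is removed in [3]. The minimum value in (2.2) is semiconcave in $x$, so the minimizer is unique almost everywhere. Its inverse map is explicit:
$$
x=Y+\nabla H(Y)/\kappa,\qquad dx=\det\big[1+H''(Y)/\kappa\big]\,dY . \tag{8.3}
$$
The new domain of integration consists of the points $Y$ at which $H(Y+y)\ge H(Y)+g\cdot y-\kappa|y|^2/2$ for all $y$. It is the whole phase space whenever $H''\ge-\kappa$. For convex Hamiltonians this is so at every temperature.

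The displacement of the centre is essential at long thermal times. Consider a circular valley, with $H=[|p|^2+(|q|-1)^2]/2$ near $|q|=1$ and $N=2$. At radius $r<1$ the tangential curvature is $-(1-r)/r$. The undisplaced local metaplectic formula then contains the factor
$$
1\big/\cos\Big(\tfrac\theta2\sqrt{(1-r)/r}\Big),
$$
which has a pole at $1-r\simeq\pi^2/\theta^2$. This pole enters the radial zero-point width $\hbar^{1/2}$ when $k_BT\sim\hbar^{5/4}$. Theorem 1 continues to hold well below that temperature.

The scale $\hbar^{4/3}$, on the other hand, is a true limit. The Hamiltonian
$$
H=\frac{p^2}2+\frac{q^4}{3(1+q^2)} \tag{8.4}
$$
satisfies the assumptions of both theorems. With $q=\hbar^{1/3}q'$ and $p=\hbar^{2/3}p'$, Planck's constant becomes unity and
$$
\hbar^{-4/3}\hat H=\frac{\hat p'^2}2+\frac{\hat q'^4}{3(1+\hbar^{2/3}\hat q'^2)} .
$$
As $\hbar\to0$, this operator increases monotonically to the pure quartic oscillator. The resolvents are compact, so eigenvalues and eigenprojections converge. For $\beta=b\hbar^{-4/3}$ with $b$ fixed, the thermal state therefore converges in trace norm. By (1.1), its rescaled Wigner function converges uniformly.

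For large $b$, the limit is uniformly close to the Wigner function of the quartic ground state. That state is not Gaussian. By Hudson's theorem [19], only Gaussian pure states have non-negative Wigner functions, so the limit is negative on an open set. Consequently, for some $b$ and $c>0$, and all small $\hbar$,
$$
\inf_{f\ge0}\int|W_\beta-f|\,dx\ge c\qquad\text{at }\beta=b\hbar^{-4/3}. \tag{8.5}
$$
No non-negative approximation, whether (1.2), $w^{(1)}$ or any other, can be asymptotically exact at this temperature.

## 9. Discussion

Three regimes appear. For $k_BT\gg\hbar$ the ensemble is classical, with the corrections of Wigner and Kirkwood. For $\hbar^{4/3-\varepsilon}\le k_BT\lesssim\hbar$ the stiff modes freeze, and their zero-point energy decides which wells and valleys are populated. The Wigner function is nevertheless positive up to $O(\hbar^\infty)$, and it is determined to every order by derivatives of $H$ at a single nearby point. At $k_BT\sim\hbar^{4/3}$ a quartic mode becomes fully quantum, and negativity of order one can appear.

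Theorem 2 supplies the error bound that was missing from (1.2), and it identifies the trajectory to be used. Theorem 1 improves on that formula in accuracy for $k\ge3$. It also applies to non-analytic Hamiltonians, for which complex trajectories are not defined.

Some limitations remain. The optimality in (8.5) refers to the whole class of Hamiltonians, and particular systems may admit lower temperatures. The constants depend on $N$, and no attempt has been made to remove the logarithms or the margin $\hbar^\varepsilon$. Polynomial Hamiltonians such as that of Kerr meet the assumptions only after being flattened at high energy. Tunnelling is hidden in the $O(\hbar^\infty)$ remainder. Finally, nothing is claimed about other solutions of (1.3), which an unrestricted integral over all midpoints would include.

## Appendix. The Gaussian at the proximal centre

To prove Lemma 2, put $d=X-Y$ and $e=x-X=y-d$. Then $g=\kappa d$ and $\tilde Q=Q+\kappa\ge0$. The partial fraction expansion of $\tanh$ gives, at $t=\beta$,
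$$
\mathcal T=\sum_{r\ \rm odd}\frac8{\pi^2r^2}\,(1+S_rQ)^{-1},\qquad S_r=\Big(\frac\theta{\pi r}\Big)^2J^{\rm T}QJ ,
$$
where $r>0$ and the weights add up to one. Twice the square bracket in (2.3), with $H(Y)$ omitted, is therefore a weighted mean of the expressions
$$
\Sigma=y\cdot Qy+2g\cdot y-(g+Qy)\cdot\Gamma(g+Qy),\qquad \Gamma=(1+SQ)^{-1}S,
$$
with $S=S_r$.

Since $\kappa\theta^2\le1$, one has $\kappa\|S\|\le\pi^{-2}$. Define
$$
S'=(1-\kappa S)^{-1}S\ge S,\qquad \Pi=\tilde Q^{1/2}\big(1+\tilde Q^{1/2}S'\tilde Q^{1/2}\big)^{-1}\tilde Q^{1/2}.
$$
Now $S\ge-\min(\kappa,1)\,\theta^2/\pi^2$ and $\tilde Q\le1+\kappa$. Hence $\tilde Q^{1/2}S'\tilde Q^{1/2}\ge-2/\pi^2$, and so $\Pi\ge0$.

The factorization $1+SQ=(1-\kappa S)(1+S'\tilde Q)$ gives
$$
\Gamma=S'-S'\Pi S',\qquad \Gamma\tilde Q=S'\Pi,\qquad \tilde Q-\tilde Q\Gamma\tilde Q=\Pi .
$$
Substituting $g+Qy=\tilde Qy-\kappa e$ completes a square:
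$$
\Sigma=\kappa|d|^2-\kappa\,e\cdot(1-\kappa S)^{-1}e+(y+\kappa S'e)\cdot\Pi\,(y+\kappa S'e)\ \ge\ \kappa|d|^2-\tfrac32\kappa|e|^2 .
$$
With $\beta\kappa=\ell^{-2}$ and the bound on the amplitude in Lemma 1, this is (3.7). ∎
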